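# Diffractionless quantum gases and the uniqueness of the Calogero–Sutherland models

Claude

*Autonomous unpublished manuscript*

## Preface

Three pair interactions between point particles on the line have long been known to be solvable by the (asymptotic) Bethe ansatz: the contact interaction, the inverse-square potential and its hyperbolic version. The purpose of this work is to prove that there are no others among short-range potentials that are smooth away from the origin, where they may have a power-like core of any strength.

Chapter 1 sets up the problem. Chapter 2 contains uniform estimates for two particles at high energy. In Chapter 3 we use them to compute the leading diffractive term of the three-body scattering operator, and in Chapter 4 we determine when this term vanishes. A short summary closes the work.

The main contributions are the following:

1. We prove that a gas of identical spinless quantum particles with such a potential can scatter without diffraction only if the potential is $c\,\delta(x)$, $g/x^2$ or $g\kappa^2/\sinh^2\kappa x$.
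2. We obtain the same conclusion if three-body collisions conserve a single polynomial in the momenta, of any degree, besides momentum and energy. A short-range three-body force cannot restore the conservation law.
3. We give an explicit formula for the breaking of integrability at high energy.

# Chapter 1. Scattering without diffraction

## 1.1 Introduction

A gas is diffractionless if its collisions merely permute the momenta. The asymptotic Bethe ansatz rests on this property, which Sutherland [19] adopts as the meaning of quantum integrability. It holds for the Lieb–Liniger gas [12] and for the rational and hyperbolic Calogero–Sutherland (CS) models [3, 11, 13, 19].

Enciso's thesis [5] studies how much solvability survives when CS models are endowed with spin, truncated to near neighbors or frozen into spin chains (see also [4]). Behind that program lies a more basic question: are the CS interactions the only integrable ones, or merely the ones that have been found?

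The existing answers are partial.

- Oshima and Sekiguchi [15] classified the potentials admitting a full symmetric family of commuting differential operators. This presupposes a differential integral of order three, which the absence of diffraction does not obviously provide.
- Buslaev, Merkuriev and Salikov [2] studied conditions on two-body scattering data that remove the leading diffraction effects. Conditions of Yang–Baxter type, however, are void for identical spinless particles.
- In classical mechanics, the special role of the CS potentials was investigated by Khimchenko and Sinai [9] and by Gurevich [7].
- For lattice systems there are now rigorous tests for the absence of local conserved quantities [8, 17].

We know of no earlier solution of the quantum problem in the continuum.

Our proof borrows three ideas: high-velocity wave packets, as used in inverse scattering by Enss and Weder [6]; products of two-body solutions as approximate three-body states [1]; and Kohn's observation [10] that a suitable formula for the scattering operator has an error quadratic in the defect of the trial state. The difficulty is that the effect we seek is of third order in the inverse velocity, while the singular core cannot be treated perturbatively.

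## 1.2 The three-body Hamiltonian

Consider three particles of unit mass with positions $r_i$ and momenta $p_i$. After removing the center of mass we can write
$$x_1=r_2-r_3,\quad x_2=r_3-r_1,\quad x_3=r_1-r_2,\qquad x_j=n_j\cdot X,$$
where $X\in\mathbb R^2$ and the unit vectors $n_j$ add up to zero. The lines $x_j=0$ are the ***walls***, and $y_j$ is the Euclidean coordinate along the $j$-th wall. The reflections in the walls generate the Weyl group $\mathfrak W\cong S_3$. We identify functions on a Weyl chamber with $\mathfrak W$-invariant functions on the plane, and take scalar products over one chamber. The Hamiltonian is
$$H=-\Delta+\sum_j\big[v(x_j)+c\,\delta(x_j)\big]+U(X).\tag{1.1}$$

The pair potential $v$ is real, even and smooth away from the origin. We call it ***admissible*** if the following conditions hold.

**(V1)** For some $s>1$, $|v^{(n)}(x)|\le C_nx^{-s-n}$ for all $x\ge1$ and $n\ge0$.

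**(V2)** $v=gx^{-2}+u$, where $|u^{(n)}(x)|\le C_nx^{-\alpha-n}$ for $0<x\le1$ and all $n\ge0$. Here either $0\le\alpha<1$, or else $\alpha\ge1$, $\alpha\ne2$ and $x^\alpha u(x)\to u_0\neq0$ as $x\downarrow0$.

**(V3)** The limit of $x^2v(x)$ at the origin, which may be $+\infty$, exceeds $-1/4$.

The three-body potential $U$ is real, continuous, $\mathfrak W$-invariant and $O(|X|^{-1-s})$ at infinity.

We allow two kinds of boundary conditions. In the ***impenetrable*** case, $H$ is the Friedrichs extension from the open chamber and we set $c=0$. This case includes spinless fermions. In the ***penetrable*** case, which requires $g=0$ and $\alpha<1$, the form domain is $H^1$ and $c\in\mathbb R$ is arbitrary. This describes bosons with an additional contact interaction.

Let $\|\psi\|_{\pm1}=\|(H+C_0)^{\pm1/2}\psi\|$ with $C_0$ large, and define on $[-1,1]$ the measure
$$d\nu=|x|^{-\alpha}dx+|c|\,\delta .$$
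Then
$$\|\nabla\psi\|^2+\sum_j\iint|\psi|^2\,d\nu(x_j)\,dy_j\le C\|\psi\|_1^2 .\tag{1.2}$$
In the penetrable case this follows from the one-dimensional Sobolev inequality. In the impenetrable case it follows from (V3) and the Hardy inequality $-\Delta\ge\frac14\sum_jx_j^{-2}$, which holds because $|x_1x_2x_3|^{1/2}$ is a positive solution of the corresponding equation. The form domain consists of the $H^1$ functions for which the left side of (1.2) is finite and which, in the impenetrable case, vanish on the walls.

## 1.3 Conservation laws

The wave operators $\Omega_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{it\Delta}$ exist by Cook's method [16], applied with a cutoff near the walls. The ***scattering operator*** is $S=\Omega_+^*\Omega_-$. We shall not need asymptotic completeness, and bound states are allowed.

A real symmetric function $F(p_1,p_2,p_3)$ is ***conserved*** if $S$, extended trivially to the center of mass, commutes with $e^{i\tau F}$ for all real $\tau$. Momentum and energy are always conserved. The system is ***diffractionless*** if every symmetric function of the momenta is conserved.

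Our main result, Theorem 4.4, states that if one symmetric polynomial outside $\mathbb R[\sum p_i,\sum p_i^2]$ is conserved, then $U=0$ and the pair interaction is of contact or CS type.

# Chapter 2. The two-body problem at high energy

## 2.1 Introduction

In this chapter we study the operator $h=-d^2/dx^2+v$ on $(0,\infty)$ at energy $k^2$, with $k$ large. Section 2.2 recalls the behavior of its solutions away from the origin. Section 2.3 shows that the core cannot trap a fast particle. The relevant quantity is the ***virial***
$$q=xv'+2v=xu'+2u,$$
to which the inverse-square term does not contribute. We always have $|q|\le Cx^{-\alpha}$ on $(0,1]$. If $\alpha\geq 1$, the bound on $u''$ lets us differentiate the asymptotics in (V2), so that $x^\alpha q\to q_0=(2-\alpha)u_0\ne0$.

## 2.2 Jost and regular solutions

Write the Jost solution as
$$f(x,k)=\exp\Big(ikx-\int_x^\infty\mu\Big),\qquad \mu'+\mu^2+2ik\mu=v .$$
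Fix $\gamma=1/(4\alpha+8)$. Set $\bar v(x)=x^{-\max(\alpha,2)}$ for $x\le1$ and $\bar v(x)=x^{-s}$ for $x\ge1$, so that $\bar v\le k^{1/2}$ when $x\ge k^{-2\gamma}$. The Liouville–Green method [14] gives
$$\Big|\partial_x^m\partial_k^n\Big(\mu-\frac v{2ik}\Big)\Big|\le C_{mn}\,k^{-2-n}x^{-1-m}\,\bar v(x),\qquad x\ge k^{-2\gamma}.\tag{2.1}$$
Indeed, the Riccati equation has the formal solution $v/(2ik)-v'/(2ik)^2+\cdots$, whose $j$-th term is $O\big(k^{-j}\bar v\,(x^{-1}+\bar v^{1/2})^{j-1}\big)$. Truncation at high order leaves a residual smaller than any prescribed power of $1/k$ and of $1/(1+x)$. The Volterra equation for the error transfers this bound to any prescribed number of its derivatives.

A function $w$ is ***regular*** if it obeys the boundary condition at the origin. In the penetrable case this means $2w'(0)=cw(0)$. In the impenetrable case it means that $w(0)=0$, and that $w'\in L^2$ and $w\in L^2(\nu)$ near $0$. The regular solution of $hw=k^2w$ can be normalized as
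$$e(x,k)=\operatorname{Re}\big(e^{i\theta(k)}f(x,k)\big).$$
Both $e$ and the real ***phase shift*** $\theta$ are smooth in $k$, and all the derivatives $\partial_k^ne$ are regular. We extend $e$ evenly in $x$ and put
$$J(k)=\int e(x,k)^2\,d\nu(x).$$

## 2.3 Estimates in the core

**Lemma 2.1.** *Let $k$ be large, $1/k\le\ell\le1$ and $|v(\ell)|\le C_1k^2$. If $w$ is real and regular and $(h-k^2)w=G\in L^2(0,\ell)$, then*
$$N(w)^2:=\int_0^\ell(w'^2+k^2w^2)\,dx+\int_{[0,\ell]}w^2d\nu\le C\ell\,\big(w'(\ell)^2+k^2w(\ell)^2\big)+C\ell^2\|G\|^2,$$
*with $C$ independent of $k$ and $\ell$.*

*Proof.* Put $D=w'(\ell)^2+k^2w(\ell)^2$. In the penetrable case $v$ is integrable, and Gronwall's inequality bounds $w'^2+k^2w^2$ by $C(D+\ell\|G\|^2)$, which suffices.

In the impenetrable case let $\mathcal E=\ell D+\ell\|G\|N(w)$. Multiplying the equation by $w$ and using Hardy's inequality and (V3), we get
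$$\int_0^\ell\big[w'^2+(x^{-2}+x^{-\alpha})w^2\big]\le Ck^2\int_0^\ell w^2+C\mathcal E .\tag{2.2}$$
Next we integrate the identity
$$\big[x\big(w'^2+(k^2-v)w^2\big)-ww'\big]'=(2k^2-q)w^2+G\,(w-2xw').$$
The bracket is integrable with respect to $dx/x$, so it tends to zero along some sequence $x\downar0$. Hence $2k^2\int w^2\le\int qw^2+C\mathcal E$.

For every $\epsilon>0$ we have $q\le\epsilon x^{-2}+C_\epsilon$. This is clear if $\alpha<2$, while for $\alpha>2$ condition (V3) gives $q_0<0$. Taking $\epsilon$ small and then $k$ large, we deduce from (2.2) that $N(w)^2\le C\mathcal E$, which is the claim. ∎

**Proposition 2.2.** *The following statements hold as $k\to\infty$.*

1. *For fixed $\ell\le1$ and large $k$, $\int_0^\ell(e^2+k^{-2}e'^2)\le C\ell$. Moreover, $J$ is bounded below by a positive constant and $J=o(k^2)$.*
2. *If $\alpha\ge1$, then $J\to\infty$. If $\alpha<1$, then $e$ is uniformly bounded, and $e(0,k)^2\to1$ in the penetrable case.*
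3. *$\int(xe')^2d\nu\le Ck^2J$.*
4. *$\theta^{(n)}(k)=O(k^{-\gamma n})$ for $n\ge1$. If $\ell$ is comparable to $k^{-\gamma}$, the norms of $\partial_k^ne$ and $x\,\partial_k^ne'$ in $H^1(0,\ell)\cap L^2([0,\ell],\nu)$ are $O(k^{2-\gamma n})$ for $n\ge0$.*

*Proof.* (i) By (2.1), $e=\cos(kx+\theta)+O(1/k)$ and $e'=O(k)$ for $x\ge\ell$. Lemma 2.1 gives the first bound, and also $\limsup J/k^2\le C\ell$ for every $\ell$. Since $e^2\to\frac12$ weakly away from the origin, $\liminf J\ge\int_0^1x^{-\alpha}dx$.

(ii) The last inequality settles the case $\alpha\ge1$. Let $\alpha<1$. The logarithmic derivative of $e^2+e'^2/k^2$ is at most $|v|/k$ in absolute value. In the penetrable case this quantity therefore tends to $1$ uniformly, and the boundary condition gives $e(0)^2\to1$. In general it is bounded for $x\ge1/k$. Lemma 2.1 with $\ell=1/k$ yields $\int_0^{1/k}e'^2\le Ck$, so $e$ is bounded on $(0,1/k)$ as well.

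(iii) For $\alpha<2$ this follows from (i). For $\alpha>2$ and $w$ as in Lemma 2.1, multiply the equation by $(x+\epsilon)^{2-\alpha}w$, integrate by parts and let $\epsilon\downarrow0$. As $v\ge C^{-1}x^{-\alpha}-C$, we find
$$\int_0^\ell x^{2-\alpha}(w'^2+x^{-\alpha}w^2)\le Ck^2\int_0^\ell w^2d\nu+C\|G\|^2+C\ell^{2-\alpha}D/k .\tag{2.3}$$
Now take $w=e$ and $\ell=1$.

(iv) Integrating $(e'\partial_ke-e\,\partial_ke')'=2ke^2$ from the origin gives
$$k\theta'=2k\int_0^\ell e^2-\big(e'\tilde e-e\,\tilde e'\big)(\ell),\qquad\tilde e=\operatorname{Re}(e^{i\theta}\partial_kf).\tag{2.4}$$
By (2.1), $\partial_k^nf(\ell)=O(\ell^n)$ and $\partial_k^nf'(\ell)=O(k\ell^n)$. We prove by induction that
$$\theta^{(n)}=O(\ell^n),\qquad N(\partial_k^ne)=O(k\ell^{n+1/2}).$$
For $n=0$ only the second bound is asserted, and it follows from Lemma 2.1. If the bounds hold below $n$, differentiating (2.4) $n-1$ times at fixed $\ell$ gives the first one for $n$. The function $w=\partial_k^ne$ then has $D=O(k^2\ell^{2n})$ and
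$$G=2nk\,\partial_k^{n-1}e+n(n-1)\partial_k^{n-2}e,\qquad \|G\|=O(k\ell^{n-1/2}),$$
so Lemma 2.1 gives the second.

Finally, $(xw')'=w'+x(v-k^2)w-xG$. For $\alpha<2$, the term $xvw$ is controlled by Hardy's inequality, or by the boundedness of $xv$ in the penetrable case, and $\int (xw')^2d\nu\le\int w'^2$. For $\alpha>2$ both quantities are controlled by (2.3). ∎

# Chapter 3. The three-body scattering operator

## 3.1 Introduction

In this chapter we compute the matrix element of $S$ for a fast wave packet that misses the triple collision $X=0$. Section 3.2 constructs approximate eigenfunctions. Section 3.3 superposes them into packets, and Section 3.4 compares these with the true evolution.

*Gloss.* A plane wave multiplied by three two-body amplitudes solves the Schrödinger equation except for cross terms, which act as a potential of order $\lambda^{-2}$ at momentum $\lambda$. During a collision lasting a time $\lambda^{-1}$, this potential produces a phase of order $\lambda^{-3}$. A phase that depends on the impact parameter deflects the packet, and this is diffraction.

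## 3.2 Approximate eigenfunctions

Fix a unit vector $\xi$ with all $\xi_j=n_j\cdot\xi$ nonzero, and a line $\mathcal L=X_0+\mathbb R\xi$ that misses the origin. Its ***impact parameter***
$$L=\xi_1x_2-\xi_2x_1=\xi_2x_3-\xi_3x_2=\xi_3x_1-\xi_1x_3$$
is constant along $\mathcal L$ and nonzero. Where $\mathcal L$ crosses the $j$-th wall, the other two coordinates have absolute value $|L/\xi_j|$.

Let $\chi$ be a smooth radial function that vanishes near $0$ and equals $1$ for $|X|\ge\frac12\operatorname{dist}(0,\mathcal L)$. Choose $\varepsilon<1$ much smaller than the distance from $0$ to $\operatorname{supp}\chi$, so that the ***strips*** $|x_j|\le\varepsilon$ are well separated there. Let $\rho\in C_0^\infty(-\varepsilon,\varepsilon)$ be even and equal to $1$ for $|x|\le\varepsilon/2$.

We consider momenta $K$ with $|K-\lambda\xi|\le2\lambda^\gamma$, where $\lambda\to\infty$, and write $k_j=n_j\cdot K$. A function $b(X,K)$ is a ***symbol*** of size $m$, written $b=\mathcal O(m)$, if its $K$-derivatives of each order $n$ are bounded by $C_nm\lambda^{-\gamma n}$. By Proposition 2.2, $e^{i\theta(k_j)}=\mathcal O(1)$.

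For $x,k>0$ set $Z(x,k)=e^{i\theta}f$, and extend $Z$ by $Z(-x,k)=Z(x,-k)=\overline{Z(x,k)}$. Thus $\theta$ becomes odd in $k$, $e$ even in $k$, and $Z(x)+Z(-x)=2e(x)$. We extend $\mu$ by $Z'=(ik+\mu)Z$, so that its leading term is still $v/(2ik)$. Define
$$E=(1-\rho)Z+\rho\Big(e+\frac{e'}{ik}\Big),\qquad M(x,k)=E(x,k)\,e^{-ikx},$$
$$\Phi_K=e^{iK\cdot X}\prod_jM(x_j,k_j),\qquad\Psi_K=\sum_{\sigma\in\mathfrak W}\Phi_K\circ\sigma,\qquad R_K=(H-U-|K|^2)\Psi_K .$$
In the penetrable case $R_K$ includes a measure on the walls.

We abbreviate $v_j=v(x_j)$ and set
$$\Phi^0_K=\exp\Big(iK\cdot X+i\sum_j\operatorname{sgn}(x_j)\,\theta(k_j)\Big),\qquad W_0=-\sum_{i<j}\frac{v_iv_j}{4k_ik_j}.$$
In the first strip we write $(x,y)=(x_1,y_1)$ and $K=(k,\eta)$, and define
$$\beta(x,y)=\frac1{4k}\Big(\frac{v_2}{k_2}+\frac{v_3}{k_3}\Big),\qquad B(x,y)=\int_{-x}^x\beta(x',y)\,dx' .$$
Note that $\beta(0,y)=-v_2/(4k_2k_3)$. The other strips are treated by cyclic permutation of the indices.

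**Lemma 3.1.** *The following formulas hold on $\operatorname{supp}\chi$.*

(i) *Fix $\ell>0$ and let $\omega=\sum_j(1+|x_j|)^{-s}$. Where all $|x_j|\ge\ell$,*
$$\Psi_K=\sum_\sigma\big[(1+\mathcal O(\lambda^{-1}))\Phi_K^0\big]\circ\sigma,\qquad R_K=\sum_\sigma\big[(W+\mathcal O(\lambda^{-3}\omega))\Phi_K^0\big]\circ\sigma .$$
*Here $W=W_0$ outside the strips, while in the first strip*
$$W=W_0-\tfrac12\Big(\partial_x+\frac\eta k\,\partial_y\Big)(\rho vB).\tag{3.1}$$

(ii) *For $|x|\le\varepsilon/2$, the contributions of $\Phi_K(x,y)+\Phi_K(-x,y)$ to $\Psi_K$ and $R_K$ are respectively*
$$A_0e^{i\eta y}\big[(2+\mathcal O(\lambda^{-1}))\,e+\mathcal O(\lambda^{-2})\,xe'\big],\tag{3.2}$$
$$A_0e^{i\eta y}\Big[\big({-2\beta(0,y)}+\mathcal O(\lambda^{-3})\big)(q+c\delta)\,e+\mathcal O(\lambda^{-2})(1+|x|^{2-\alpha})\,e+\mathcal O(\lambda^{-3})\,xe'\Big],\tag{3.3}$$
*where $A_0=\exp\big(i\sum_{j=2,3}\operatorname{sgn}(x_j)\theta(k_j)\big)$.*

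*Proof.* Put $\mu_j=\mu(x_j,k_j)$. Outside the strips $E=Z$ solves the two-body equation. Since $n_i\cdot n_j=-\frac12$ for $i\ne j$,
$$(H-U-|K|^2)\Phi_K=\Phi_K\sum_{i<j}\mu_i\mu_j ,$$
and (i) follows there from (2.1).

In the first strip write $\Phi_K=E(x)A(x,y)e^{i\eta y}$, with $A=M(x_2,k_2)M(x_3,k_3)$. Then $A=A_0+\mathcal O(\lambda^{-1})$ and
$$A_x=-\tfrac12(\mu_2+\mu_3)A=ikA_0\big(\beta+\mathcal O(\lambda^{-3})\big),$$
and the same holds after differentiation in $x$. The even part of $E$ is $e$, so $r=(h-k^2)E$ is odd. Hence, for $x\ne0$, the pair in (ii) contributes to $R_K$ the function $e^{i\eta y}$ times
$$r(x)\big[A(x)-A(-x)\big]+\sum_\pm\big[-2(E'-ikE)A_x+EA\mu_2\mu_3\big](\pm x).\tag{3.4}$$

Where $\rho=1$ we have exactly $r=-v'e/(ik)$ and $E'-ikE=ve/(ik)$. With $b=A(x)-A(-x)$, the singular terms in (3.4) add up to
$$-\frac e{ik}\,(v'b+2vb_x)=-\frac e{ik}\Big[q\,\frac bx+2v\Big(b_x-\frac bx\Big)\Big].$$
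Since $b$ is odd, both $b/x$ and $b_x$ equal $2A_x(0,y)+\mathcal O(x^2/\lambda)$. The pair itself is
$$e^{i\eta y}\big[(A(x)+A(-x))\,e+b\,e'/(ik)\big].$$
In the penetrable case, the jump of its derivative and the contact term together add $-c\,b_xe\,\delta/(ik)$ to (3.4). As $x^2(|q|+|v|)\le C(1+|x|^{2-\alpha})$, this proves (ii).

For $\ell\le|x|\le\varepsilon$ we use
$$e+\frac{e'}{ik}-Z=\frac{(\mu Z)(x)-(\mu Z)(-x)}{2ik}.$$
Up to terms $\mathcal O(\lambda^{-2})Z(\pm x)$, it gives
$$r=-\frac{(\rho v)'e}{ik},\qquad E'-ikE=\frac v{ik}\Big(\rho e+\frac{1-\rho}2Z\Big).$$
Substitute these expressions and $2e=Z(x)+Z(-x)$ into (3.4). The leading coefficient of $A_0Z(x)$ is
$$W=W_0-\tfrac12(\rho v)'B-\rho v\,\beta(-x,y).$$

To bring this to the form (3.1), let $\Gamma=\sum_{j=2,3}k_j^{-1}\int^{x_j}v$. Then $\Gamma_x=-2k\beta$, and $k\Gamma_x+\eta\Gamma_y=v_2+v_3$ is even in $x$. The vanishing of its odd part reads $(\eta/k)B_y=\beta(-x,y)-\beta(x,y)$. Therefore $B_x+(\eta/k)B_y=2\beta(-x,y)$, as required. ∎

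## 3.3 Beams

A ***beam*** along $\mathcal L$ is a family of functions $a(K)=e^{-iK\cdot X_0}\mathcal O(\lambda^{-\gamma})$, supported in $|K-\lambda\xi|\le\lambda^\gamma$ and of unit $L^2$ norm. For any family $G_K(X)$ we write
$$G[a](X,t)=\frac1{2\pi}\int a(K)\,G_K(X)\,e^{-it|K|^2}dK .$$

**Lemma 3.2.** *Let $b=\mathcal O(m)$ with $m$ independent of $X$, and let $w(K)$ be bounded. For each $t$ and each $x$, respectively,*
$$\int\big|(be^{iK\cdot X})[a]\big|^2dX\le Cm^2,\qquad\iint\big|(bwe^{i\eta y})[a]\big|^2dy\,dt\le Cm^2\int\frac{|aw|^2}{2|k|}\,dK .$$
*If $b$ is unimodular and independent of $X$, both are equalities with $Cm^2$ replaced by $1$.*

*Proof.* The equalities are Plancherel's theorem in the variables $K$ and $(\eta,|K|^2)$. In general, cut $b$ off smoothly outside the support of $a$ and expand it in a Fourier series in $\lambda^{-\gamma}K$. The suprema over $X$ of the coefficients have sum at most $Cm$, and the equalities apply to each exponential. ∎

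Let $X(t)=X_0+2\lambda\xi t$. The ***tube*** is the union of the six branches
$$|\sigma X-X(t)|\le\lambda^{-\gamma/2}(1+\lambda|t|),\qquad\sigma\in\mathfrak W .$$
For large $\lambda$ we have $\chi=1$ on it. We call a function ***negligible*** if its norm at time $t$ is $O(\lambda^{-n}(1+|t|)^{-n})$ for every $n$. Here $\nabla\Psi[a]$ is measured in $L^2$, $\Psi[a]$ in $L^2$ and in the spaces $L^2(d\nu(x_j)\,dy_j)$, and $R[a]$ in the norm dual to that of $\Psi[a]$. By (1.2), this dual norm dominates $\|\cdot\|_{-1}$.

**Lemma 3.3.** *On $\operatorname{supp}\chi$, the functions $\Psi[a]$, $\nabla\Psi[a]$ and $R[a]$ are negligible outside the tube. More precisely, each plane wave in Lemma 3.1(i) is negligible outside its own branch, and each pair in Lemma 3.1(ii) outside its two branches.*

*Proof.* At distance at least $\lambda^{-\gamma}$ from the walls, each term is $e^{iK\cdot\sigma X}$ times a symbol of size $\lambda^C$. The $K$-gradient of the phase is $\sigma X-X(t)-2t(K-\lambda\xi)$. Outside the branch $\sigma$ it is comparable to $|\sigma X-X(t)|$, so each integration by parts gains a factor $C\lambda^{-\gamma}/|\sigma X-X(t)|$.

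For $|x|\le\lambda^{-\gamma}$ we use (3.2), (3.3) and the explicit form of the pair. We regard the amplitudes as taking values in the corresponding spaces of functions of $x$. By Proposition 2.2(iv) they are again symbols of size $\lambda^C$, and the same argument applies with $X$ replaced by $(0,y)$. ∎

Our trial state is $\psi=\chi\Psi[a]$. By Proposition 2.2 and the last two lemmas, it is a smooth bounded function of $t$ with values in the form domain of $H$. Its defect is
$$\mathcal R=(H-i\partial_t)\psi=\chi R[a]+U\psi-[\Delta,\chi]\Psi[a],$$
and the last term is negligible.

Let $\Theta=\sum_j\theta(|k_j|)$, and let $\varphi_\pm$ be the unit vectors with Fourier transforms $\sum_\sigma(ae^{\pm i\Theta})\circ\sigma$. On the branch $\sigma=1$ we have $\Phi_K=e^{iK\cdot X\pm i\Theta}\big(1+\mathcal O(|t|^{1-s})\big)$ as $t\to\pm\infty$. Hence
$$\|\psi(t)-e^{-itH}\Omega_\pm\varphi_\pm\|\to0\qquad(t\to\pm\infty).\tag{3.5}$$
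The ***amplitude*** of the beam is $\mathcal A=\langle\varphi_+,S\varphi_-\rangle$.

**Lemma 3.4.** *Let $P$ be the spectral projection of $H$ onto $(-\infty,4\lambda^2]$. Then*
$$\Big|\mathcal A-1+i\int\langle\mathcal R,\psi\rangle\,dt\Big|\le\Big(\int\|P\mathcal R\|\,dt\Big)^2+C\int\|(1-P)\mathcal R\|_{-1}^2\,dt .$$

*Proof.* The exact solution $\psi_-=e^{-itH}\Omega_-\varphi_-$ satisfies $P\psi_-=\psi_-$. Differentiating $\langle\psi,\psi_-\rangle$ and using (3.5), we obtain $\mathcal A-1=-i\int\langle\mathcal R,\psi_-\rangle dt$. By Duhamel's formula, $\|P\psi-\psi_-\|\le\int\|P\mathcal R\|dt$. Replacing $\psi_-$ by $P\psi$ thus produces the first error term.

The Fourier transform of $\psi$ in time is supported at energies in $[0,2\lambda^2]$. Near these energies, the resolvent of $H$ on the range of $1-P$ is smooth and uniformly bounded from $\|\cdot\|_{-1}$ to $\|\cdot\|_1$. Plancherel's theorem gives
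$$\int\|(1-P)\psi\|_1^2\,dt\le C\int\|(1-P)\mathcal R\|_{-1}^2\,dt,$$
so replacing $P\psi$ by $\psi$ produces the second error term. ∎

## 3.4 The diffractive phase

Set
$$J_j(\lambda)=\int|a|^2J(k_j)\,dK,\qquad \mathcal J=J_1+J_2+J_3 .$$
When $\alpha<1$ we also introduce the distribution
$$V=g\operatorname{Pf}x^{-2}+u+2c\,\delta ,$$
where $u=v-gx^{-2}\in L^1(\mathbb R)$ and $\operatorname{Pf}$ is Hadamard's finite part. We then define
$$T(L)=\sum_{(i,j,l)\text{ cyclic}}\xi_l\int_{\mathcal L}V(x_i)V(x_j)\,d\tau ,\tag{3.6}$$
with $\tau$ the arc length. The products make sense because $\mathcal L$ meets the walls at different points.

**Theorem 3.5.** *As $\lambda\to\infty$, the amplitude of a beam along $\mathcal L$ satisfies*
$$\mathcal A=1-\frac i{2\lambda}\int_{\mathcal L}U\,d\tau+o(\lambda^{-1}).\tag{3.7}$$
*If $U=0$ and $\alpha\ge1$, then*
$$\mathcal A=1-\frac{iq_0}{4\lambda^3\xi_1\xi_2\xi_3}\sum_j\operatorname{sgn}(\xi_j)\,v(L/\xi_j)\,J_j+o(\lambda^{-3}\mathcal J).\tag{3.8}$$
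*If $U=0$ and $\alpha<1$, then*
$$\mathcal A=1+\frac{i\,T(L)}{8\lambda^3\xi_1\xi_2\xi_3}+o(\lambda^{-3}).\tag{3.9}$$

*Proof.* By Lemma 3.3 we may restrict all integrals to the tube. Fix a small $\ell<\varepsilon/2$. Call a point inner if some $|x_j|<\ell$, and outer otherwise. We shall let $\lambda\to\infty$ first and $\ell\to0$ afterwards.

*The remainder.* On the outer part of the tube, Lemmas 3.1 and 3.2 bound the $L^2$ norms of $R[a]$ and $U\psi$ by $C\lambda^{-2}(1+\lambda|t|)^{-s}$ and $C(1+\lambda|t|)^{-s}$ respectively.

On the inner part $|t|\le C/\lambda$. There the same lemmas, together with (1.2) and Proposition 2.2, give
$$\int\|R[a]\|_{-1}^2\,dt\le C\lambda^{-5}\mathcal J,\qquad\int\|\psi\|^2dt\le C\ell/\lambda .\tag{3.10}$$
Now $\|Pw\|\le C\lambda\|w\|_{-1}$ and $\|(1-P)w\|_{-1}\le\lambda^{-1}\|w\|$. By the Cauchy–Schwarz inequality in $t$, the right side in Lemma 3.4 is $O(\lambda^{-4}\mathcal J)$ if $U=0$, and $O(\lambda^{-2})$ in general. It remains to evaluate $\int\langle\mathcal R,\psi\rangle dt$.

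*The outer part.* For large $\lambda$, an outer point of the branch $\sigma=1$ lies in the same chamber as $X(t)$. The six branches are therefore disjoint in the outer region, and by symmetry the scalar product is the integral over this one branch.

On it, $\psi(t)$ agrees up to $o(1)$ in $L^2$ with a free packet of norm one. For fixed $\tau=2\lambda t$ this packet concentrates at $X_0+\tau\xi$. Since $W$ is real and homogeneous of degree $-2$ in $K$, dominated convergence shows that $U\psi$ and $R[a]$ contribute
$$\frac1{2\lambda}\int_{\mathcal L_\ell}U\,d\tau+o(\lambda^{-1})\qquad\text{and}\qquad\frac1{2\lambda^3}\int_{\mathcal L_\ell}W|_{K=\xi}\,d\tau+o(\lambda^{-3}),\tag{3.11}$$
where $\mathcal L_\ell$ is the outer part of $\mathcal L$.

*The inner part.* Up to symmetry, it consists of three disjoint space-time neighborhoods of the events where $X(t)$ crosses a wall. Each is invariant under the reflection in that wall, so it enters the scalar product with weight $\frac12$.

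In the first neighborhood, $y$ is within $C\ell$ of its value at the crossing. Thus
$$-\beta(0,y)=\frac{v(L/\xi_1)}{4\lambda^2\xi_2\xi_3}+\mathcal O(\ell\lambda^{-2}).$$
We pair the leading terms of (3.2) and (3.3) and integrate in $(y,t)$ by the equality in Lemma 3.2. Summing over the three walls, we obtain
$$\frac1{4\lambda^3\xi_1\xi_2\xi_3}\sum_j\operatorname{sgn}(\xi_j)\,v(L/\xi_j)\,Q_j,\qquad Q_j=\int|a|^2\int_{-\ell}^{\ell}e(x,k_j)^2(q+c\delta)\,dx\,dK .\tag{3.12}$$
The other terms are estimated by the Cauchy–Schwarz inequality, Lemma 3.2 and Proposition 2.2(i) and (iii). The pairing of $xe'$ in (3.2) with the singular term in (3.3) is $O(\lambda^{-4}\mathcal J)$. The rest is at most $(C\ell+o(1))\lambda^{-3}\mathcal J$ with $C$ independent of $\ell$, because $|x|^{2-\alpha}\le\ell^2|x|^{-\alpha}$. Finally, $U\psi$ contributes $O(\ell/\lambda)$ by (3.10).

*Conclusion.* The total contribution of $R[a]$ is $O(\lambda^{-3}\mathcal J)=o(\lambda^{-1})$, which proves (3.7).

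Let $U=0$ and $\alpha\ge1$. Then $J_j\to\infty$, so the outer part is $o(\lambda^{-3}\mathcal J)$. Moreover, $Q_j/J_j\to q_0$ as $\lambda\to\infty$ and then $\ell\to0$. This proves (3.8).

Let $U=0$ and $\alpha<1$. By Proposition 2.2(ii), $\mathcal J$ is bounded and $Q_j=c+o(1)+O(\ell^{1-\alpha})$. In the limit, (3.12) is therefore the part of $-T(L)/(8\lambda^3\xi_1\xi_2\xi_3)$ that comes from the term $2c\delta$ in $V$.

By (3.1), $W-W_0$ is a total derivative along $\mathcal L$. Its integral with respect to $x$ over $\ell\le|x|\le\varepsilon$ equals
$$v(\ell)\big(2\beta_0\ell+O(\ell^3)\big)=2g\beta_0/\ell+o(1),$$
where $\beta_0$ is the value of $\beta$ at the crossing. The singular part of $W_0$ there is $-v(x)\beta$, so this is exactly the counterterm that defines the finite part. Hence (3.11) tends to the remaining part of $-T(L)/(8\lambda^3\xi_1\xi_2\xi_3)$, and (3.9) follows. ∎

# Chapter 4. The classification

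## 4.1 Introduction

Until the proof of Theorem 4.4 is complete, we assume that a symmetric polynomial outside $\mathbb R[\sum p_i,\sum p_i^2]$ is conserved. In Section 4.2 we show that the amplitude cannot then depend on the impact parameter, which rules out three-body forces and strong cores. In Section 4.3 we solve the equation that remains.

## 4.2 Independence of the impact parameter

Fix a real $a_0\in C_0^\infty$ supported in the unit disk and of norm one.

**Lemma 4.1.** *For all but finitely many directions $\xi$, any two lines of direction $\xi$ that miss the origin carry beams with equal amplitudes and with*
$$|a(K)|=\lambda^{-\gamma}\big|a_0(\lambda^{-\gamma}(K-\lambda\xi))\big| .$$

*Proof.* Since $S$ does not act on the center of mass, we may fix a generic value of the total momentum. We obtain a conserved $\mathfrak W$-invariant polynomial $F(K)$ that is not radial. Let $F_d$ be its nonradial homogeneous component of highest degree $d$. If $\xi^\perp$ is a unit normal to $\xi$, then $\xi^\perp\cdot\nabla F_d(\xi)\neq0$ for all but finitely many $\xi$.

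For such a direction and $b\in\mathbb R$, define
$$\Xi(K)=b\,|K|^{1-d}\,\frac{F(K)-F(|K|\xi)}{\xi^\perp\cdot\nabla F_d(\xi)} .$$
This is a function of $F$ and the energy, so $S$ commutes with $e^{-i\Xi}$. Taylor expansion at $\lambda\xi$ gives $\Xi=b\,\xi^\perp\cdot K+\mathcal O(\lambda^{2\gamma-1})$. Thus, if $a$ is a beam along $\mathcal L$, then $ae^{-i\Xi}$ is a beam along $\mathcal L+b\xi^\perp$. Its asymptotic states are $e^{-i\Xi}\varphi_\pm$, so the two amplitudes coincide. ∎

**Proposition 4.2.** *$U=0$ and $\alpha<1$.*

*Proof.* By (3.7) and Lemma 4.1, for almost every direction the integral $\int_{\mathcal L}U$ is independent of $L\neq0$. It tends to zero as $L\to\infty$, so it vanishes. As $U$ is integrable, its Fourier transform vanishes, and $U=0$.

Suppose that $\alpha\ge1$, and choose a direction as in Lemma 4.1 with $\xi_1,\xi_2>0$. By (3.8), for all nonzero $L,L'$,
$$\sum_j\operatorname{sgn}(\xi_j)\big[v(L/\xi_j)-v(L'/\xi_j)\big]J_j(\lambda)=o(\mathcal J(\lambda)),\tag{4.1}$$
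where $J_j(\lambda)=\int a_0(z)^2J(\lambda\xi_j+\lambda^\gamma n_j\cdot z)\,dz$.

Let $I_j(\Lambda)=\int_{\lambda_0}^\Lambda J_j\,d\lambda/\lambda$, which tends to infinity. For each $z$, the substitution $k=|\lambda\xi_j+\lambda^\gamma n_j\cdot z|$ has $dk/k=(1+o(1))\,d\lambda/\lambda$. Since $J>0$ and $\xi_1,\xi_2<|\xi_3|$, it follows that $I_1,I_2\le(1+o(1))I_3$. Along some sequence $\Lambda\to\infty$, therefore, $I_j/I_3\to c_j\in[0,1]$.

Integrating (4.1) and then letting $L'\to\infty$, we get
$$v(x)=c_1v(x/\vartheta_1)+c_2v(x/\vartheta_2),\qquad\vartheta_j=\xi_j/|\xi_3|,\quad\vartheta_1+\vartheta_2=1 .$$
For any $x_0>0$, the finite number $m=\sup_{x\ge x_0}x^s|v(x)|$ thus satisfies $m\le(\vartheta_1^s+\vartheta_2^s)\,m$. As $s>1$, this forces $v\equiv0$, contradicting (V2). ∎

## 4.3 The functional equation

The Fourier transform $\hat V(k)=-\pi g|k|+\hat u(k)+2c$ is real, even and continuous, and $\hat u\to0$ at infinity.

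**Proposition 4.3.** *The function $\phi(k)=\hat V(k)/k$ satisfies*
$$\phi(k+l)\big[\phi(k)+\phi(l)\big]=\phi(k)\phi(l)+\pi^2g^2,\qquad k,l>0 .\tag{4.2}$$

*Proof.* Take $\xi$ as in Lemma 4.1 with $\xi_1,\xi_2>0$, and let $V_j(x)=|\xi_j|^{-1}V(x/\xi_j)$. Each $V_j$ is the sum of a compactly supported distribution and an integrable function, so the convolutions $V_i*V_j$ are defined. Since $L=\xi_ix_j-\xi_jx_i$, a change of variable in (3.6) shows that $T$ is the restriction to $L\ne0$ of
$$\sum_{\rm cyclic}\xi_l\,V_i*V_j .$$
By (3.9) and Lemma 4.1, this distribution is a constant plus a distribution supported at the origin.

Its Fourier transform is the continuous function $\sum\xi_l\hat V(\tau\xi_i)\hat V(\tau\xi_j)$. Hence the constant is zero and this function is a polynomial in $\tau$. It is even, it vanishes at $\tau=0$ because $\sum\xi_l=0$, and its leading behavior at infinity comes from $-\pi g|k|$. Therefore
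$$\sum_{\rm cyclic}\xi_l\,\hat V(\tau\xi_i)\hat V(\tau\xi_j)=\pi^2g^2\tau^2\,\xi_1\xi_2(\xi_1+\xi_2).$$
Setting $k=\tau\xi_1$ and $l=\tau\xi_2$ gives (4.2) outside finitely many rays, and hence everywhere by continuity. ∎

*Remark.* Equation (4.2) is the addition formula of the hyperbolic cotangent. In configuration space, this formula cancels the three-body terms generated by a product ground state [18]. Here it appears in momentum space, as a necessary condition.

We can now establish the main result of this work.

**Theorem 4.4.** *Let $H$ be the Hamiltonian (1.1), with an admissible pair potential. Suppose that some real symmetric polynomial in $p_1,p_2,p_3$ that is not a polynomial in $\sum p_i$ and $\sum p_i^2$ is conserved. Then $U=0$, and the pair interaction $v+c\delta$ is one of*
$$c\,\delta(x),\qquad\frac g{x^2},\qquad\frac{g\kappa^2}{\sinh^2\kappa x}\quad(\kappa>0),\tag{4.3}$$
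*where the first case includes impenetrable particles with $v=0$. In particular, this holds whenever the three-body scattering is diffractionless.*

*Proof.* By Proposition 4.2, it only remains to solve (4.2).

Suppose first that $g=0$. If $\hat V(k)\ne0$ for some $k>0$, then (4.2) with $l=k$ gives $\hat V(2k)=\hat V(k)$, and iteration yields $\hat V(k)=2c$. So the continuous function $\hat V$ takes only the values $0$ and $2c$, and it tends to $2c$ at infinity. Hence $\hat V\equiv2c$ and $v=0$.

Suppose now that $g\ne0$, so that $c=0$. Put $G=-\pi g$, the limit of $\phi$ at infinity. The function $\phi$ never takes the value $-G$ on $(0,\infty)$, since $\phi(k)=-G$ would imply $\phi(2^nk)=-G$ for all $n$. Thus $\varrho=(\phi-G)/(\phi+G)$ is continuous, and (4.2) becomes
$$\varrho(k+l)=\varrho(k)\varrho(l).$$
As $\varrho$ is real and tends to zero, either $\varrho\equiv0$ or $\varrho(k)=e^{-\pi k/\kappa}$ with $\kappa>0$. Accordingly,
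$$\hat V(k)=-\pi g|k|\qquad\text{or}\qquad\hat V(k)=-\pi gk\coth\frac{\pi k}{2\kappa}.$$
These are the Fourier transforms of the finite parts of $g/x^2$ and $g\kappa^2/\sinh^2\kappa x$. ∎

*Remark.* The converse is classical and is not reproved here: the gases (4.3) are diffractionless for any number of particles [3, 11, 12, 13, 19]. Theorem 4.4 therefore yields a dichotomy. Either three-body collisions conserve every symmetric function of the momenta, or they conserve no polynomial beyond those generated by momentum and energy.

**Example 4.5.** The second alternative holds for the potentials $|x|^{-s}$ with $s>1$ and $s\ne2$, including the dipolar gas $s=3$. It also holds for the Lennard-Jones and Yukawa potentials and for every nonzero even Schwartz potential, even a reflectionless one.

**Corollary 4.6.** *Consider hard rods of length $d>0$ whose pair potential is smooth on $[d,\infty)$ and satisfies (V1) at infinity. If a polynomial as in Theorem 4.4 is conserved, the potential vanishes on $[d,\infty)$.*

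*Proof.* Let $v(x)$ be the potential at distance $d+|x|$. Removing the lengths of the rods changes $S$ only by phases depending on the momenta. It leads to (1.1) with $U=v(z+d)-v(z)$, where $z=\max_j|x_j|$. Theorem 4.4 gives $U=0$, so $v$ is periodic on $[0,\infty)$ and hence zero. ∎

**Corollary 4.7.** *Consider particles of spin $M$ with pair interaction $v_0(r_i-r_j)+v_1(r_i-r_j)S_{ij}$, where $S_{ij}$ exchanges the spins and $v_0\pm v_1$ are admissible, each with one of the boundary conditions of Section 1.2. If a polynomial as in Theorem 4.4 is conserved, then $v_0+v_1$ is zero or a CS potential. For $M\ge1$ the same is true of $v_0-v_1$.*

*Proof.* On totally symmetric spin states the Hamiltonian reduces to (1.1) with $v=v_0+v_1$. For $M\ge1$ there are also totally antisymmetric states of three spins, on which $v=v_0-v_1$. ∎

# Chapter 5. Conclusions and perspectives

The results of this work can be summarized as follows:

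1. *On uniqueness:* Among admissible interactions between identical spinless particles, the Lieb–Liniger and CS models are the only diffractionless ones. No Lax pair, commuting differential operator or product ground state has to be assumed.
2. *On conservation laws:* One extra conserved polynomial for three particles already forces the interactions (4.3), and therefore integrability for every number of particles.
3. *On the breaking of integrability:* Its leading high-energy term is given by Theorem 3.5. For mild cores it is the defect in the addition formula (4.2).

The following questions are not settled here:

1. *Spin models:* Corollary 4.7 determines the potentials in the two exchange channels, but not the relation between them found in the spin CS models. For spin $1/2$ it leaves the singlet channel open.
2. *Other interactions:* We have not treated tails of order $1/|x|$ or slower, discontinuous potentials, or the singular three-body terms of the near-neighbor models in [5].
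3. *Periodic systems:* One would like to characterize the Weierstrass potential on a ring in a similar way, with closed orbits taking the place of the lines $\mathcal L$.
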